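\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Xh}{\widehat{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Preservation of stability without Bridgeland stability]
{Preservation of stability on abelian surfaces without Bridgeland stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshioka proved that, with explicit exceptions, the Fourier-Mukai transform defined by the Poincar\'e bundle takes a general stable sheaf on an abelian surface to a stable sheaf, for suitable polarizations. We give a short proof which uses no Bridgeland stability conditions.
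\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface. An object $E$ of the bounded derived category $\D(X)$ has a Mukai vector $v(E)=(\rk E,c_1(E),\chi(E))$ in the lattice $\mathbb Z\oplus\NS(X)\oplus\mathbb Z$, whose pairing is
$$
\langle (r,\xi,a),(r',\xi',a')\rangle=(\xi\cdot\xi')-ra'-r'a .
$$
We write $\M_L(v)$ for the stack of sheaves with Mukai vector $v$ which are Gieseker semi-stable for an ample divisor $L$. Let $\Xh$ be the dual surface, $\mathcal P$ the Poincar\'e bundle, and $\Phi:\D(X)\to\D(\Xh)$ the equivalence with kernel $\mathcal P^\vee$. The derived dual is denoted by $(\;\cdot\;)^\vee$.

The question whether $\Phi$ preserves the stability of a general sheaf was answered by Yoshioka, in \cite{Y3} for Picard number one and in \cite{Y5} for every $X$. This paper gives a simpler proof of the latter result.

\begin{thm}[{\cite[Thm.~1.1]{Y5}}]\label{thm:main}
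Let $H$ be an ample divisor on $X$, and let $v=(r,\xi,a)$ satisfy $r>0$, $(\xi\cdot H)>0$ and $\ell:=\langle v^2\rangle/2\ge0$. Put
$$
\Psi(E):=\begin{cases}\Phi(E)^\vee & \text{if } a>0,\\ \Phi(E)[1] & \text{if } a\le 0.\end{cases}
$$
Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(1)] $a>0$, and either $X$ is not a product of elliptic curves or $\xi$ is not primitive.
\item[(2)] $a\le0$, and $v$ is not of the form $(\ell,kC,-1)$ or $(1,kC,-\ell)$ with $C$ an elliptic curve and $k\ge\ell+1$.
\end{enumerate}
Then one can choose ample divisors $L$ on $X$ and $L'$ on $\Xh$ so that $\Psi(E)$ is an $L'$-stable sheaf for a general $E\in\M_L(v)$.
\end{thm}

The inequality $\ell\ge0$ is necessary for $\M_L(v)\ne\emptyset$. If $\ell=0$ and $v$ is not primitive, there are no stable sheaves on either side. In that case ``stable'' must be read as ``semi-stable'', here as in \cite{Y5}.

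The proof in \cite{Y5}, which is the only one we know, moves along a ray of Bridgeland stability conditions. It rests on the classification of totally semi-stable walls \cite{MYY} and on the action of $\Phi$ on stability conditions \cite{YY2}. The general object is followed across these walls until it ceases to be a torsion free sheaf, and $L$ and $L'$ are read off at that point. Wall crossing is also used for the related questions in \cite{CNY} and, on K3 surfaces, in \cite{Y6}.

We choose $L$ at the start instead. We take it close to the ample class
\begin{equation}\label{eq:D}
D:=\begin{cases}
\xi & \text{if } (\xi^2)>0,\\
H & \text{if } (\xi^2)=0,\\
\text{any ample class in } \xi^\perp & \text{if } (\xi^2)<0.
\end{cases}
\end{equation}
It is then enough to look at the ordinary Harder-Narasimhan filtration of $\Psi(E)$, which has at most two factors. If these are two vector bundles, a single change of $L'$ makes $\Psi(E)$ stable. Any other pair of factors either destabilizes $E$ or forces $v$ to be one of the excluded vectors. Apart from general facts on sheaves, we quote only the basic properties of semi-homogeneous sheaves and of the Gieseker moduli space, including the dimension of its Albanese variety.

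Several ideas are borrowed. The bound on the number of factors by means of the Albanese variety is due to Yoshioka, and for primitive $v$ Proposition~\ref{prop:two} is essentially \cite[Thm.~4.14]{Y1} together with \cite[Thm.~3.1]{Y4}. We prove it in full, for primitive and non-primitive $v$ at once. In place of his dimension count for families of $2$-extensions we compare ranks of $2$-forms, in the manner of Mumford \cite{Mum}. The polarization in Lemma~\ref{lem:bundles} is chosen as in \cite[\S4.1]{Y5}. The identities \eqref{eq:slope} and \eqref{eq:three} occur in \cite[\S4.3, \S4.2]{Y5}, the first in a separate study of the polarization $\xi$. What is new is the observation that the choice \eqref{eq:D} yields the whole theorem directly.

The paper is arranged as follows. Section~\ref{sect:pre} states the quoted results. Section~\ref{sect:HN} describes the Harder-Narasimhan factors of a general transform. Section~\ref{sect:proof} proves Theorem~\ref{thm:main}.

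\section{Preliminaries.}\label{sect:pre}

On an abelian surface with ample class $H$, a class $\eta$ is nef if and only if $(\eta^2)\ge0$ and $(\eta\cdot H)\ge0$. It is ample if and only if both inequalities are strict. If $(\eta^2)<0$, then $\eta^\perp$ contains the ample class $(\eta\cdot H)\eta-(\eta^2)H$. Effective classes are nef, and a nonzero integral nef class of square zero is a positive multiple of the class of an elliptic curve.

For a sheaf $G$ of positive rank we put $\nu(G):=c_1(G)/\rk G$ and $\mu_L(G):=(\nu(G)\cdot L)$.

\subsection{Fourier-Mukai transforms and semi-homogeneous sheaves}

By \cite{Mu2}, $\Phi$ interchanges translations and twists by $\Pic^0$. It acts on Mukai vectors by $(p,\eta,q)\mapsto(q,-\widehat\eta,p)$, where $\eta\mapsto\widehat\eta$ is an isometry $\NS(X)\to\NS(\Xh)$ identifying the ample cones. Thus $\Psi$ sends $(p,\eta,q)$ to $(q,\widehat\eta,p)$ if $a>0$, and to $(-q,\widehat\eta,-p)$ if $a\le0$. We denote the image of $v$ by $v'$. It has rank $|a|$.

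We call a nonzero sheaf \emph{semi-homogeneous} if it is semi-stable for some polarization and its Mukai vector is isotropic.

\begin{prop}[{\cite{Mu1}, \cite{Or}; see also \cite[\S4]{Y4}, \cite[\S2]{YY1}}]\label{prop:sh}
Let $G$ be a semi-homogeneous sheaf on an abelian surface.
\begin{enumerate}
\item[(1)] $G$ is semi-stable for every polarization, and it is locally free if $\rk G>0$. Its Jordan-H\"older factors all have the same Mukai vector, and this vector is primitive.
\item[(2)] The derived dual and the Fourier-Mukai transforms of $G$ are shifts of semi-homogeneous sheaves.
\end{enumerate}
\end{prop}

By (1), semi-homogeneous vector bundles $G,G'$ satisfy
\begin{equation}\label{eq:nef}
\Hom(G,G')\ne0\quad\Longrightarrow\quad \nu(G')-\nu(G)\text{ is nef}.
\end{equation}

\subsection{Moduli of stable sheaves}

Let $w$ be a Mukai vector of positive rank, or of the form $(0,\eta,q)$ with $\eta$ ample and $q\ne0$. When $\ell>0$, both $v$ and $v'$ are of this kind. There is a locally finite set of hyperplanes in the ample cone with the following properties (\cite[\S4.C]{HL}, \cite[\S2.1]{PR}). Call $L$ \emph{$w$-generic} if it lies on none of them, and let $G\in\M_L(w)$ for such an $L$. Then the Jordan-H\"older factors of $G$ have Mukai vectors in $\mathbb Q_{>0}w$. If $\rk G>0$, then $G$ is also $\mu$-semi-stable for every ample class in the closure of the chamber of $L$.

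For any $w$ and any polarization, the moduli space of stable sheaves with Mukai vector $w$ is empty or smooth of dimension $\langle w^2\rangle+2$, and it is symplectic \cite{Mu3}. We need the following description of the symplectic form \cite[Ch.~10]{HL}. Let $S$ be a smooth affine variety and $\mathcal K\in\D(S\times X)$. Let $\tau(\mathcal K)$ be the K\"unneth component of $\ch_2(\mathcal K)\in H^2(S\times X,\Omega^2)$ in
$$
H^0(S,\Omega_S^2)\otimes H^2(X,\mathcal O_X)\cong H^0(S,\Omega_S^2).
$$
The $2$-form $\tau(\mathcal K)$ is additive in exact triangles and compatible with pull-back. It is non-degenerate if $\mathcal K$ is a family of stable sheaves whose classifying map is \'etale.

\begin{thm}[{\cite[Thm.~0.1]{Y1}, \cite[Thm.~3.18]{Y2}, \cite[\S1.1, Thm.~1.10]{PR}}]\label{thm:moduli}
Suppose that $r>0$, $\ell>0$ and $L$ is $v$-generic.
\begin{enumerate}
\item[(1)] $\M_L(v)$ is irreducible, and the moduli space $M$ of its stable members is not empty.
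\item[(2)] The image of a rational map from $M$ to an abelian variety has dimension at most $4$.
\end{enumerate}
\end{thm}

For (2), the references show that the moduli space of semi-stable sheaves is an isotrivial fibration over $X\times\Xh$ whose fiber is a point or an irreducible symplectic variety. The smooth locus of such a fiber has no nonzero $1$-form, so a rational map to an abelian variety is constant on it.

\section{Harder-Narasimhan factors.}\label{sect:HN}

\subsection{Moving the factors}

Fix an ample divisor $L'$ on $\Xh$. Every coherent sheaf on $\Xh$ has a unique filtration with semi-stable quotients, ordered by increasing dimension and, in each dimension, by strictly decreasing reduced Hilbert polynomial. Let $F\in\D(\Xh)$. Refining the truncations of $F$ by these filtrations of its cohomology sheaves, we obtain exact triangles
\begin{equation}\label{eq:tower}
F_{\le i-1}\to F_{\le i}\to F_i\to F_{\le i-1}[1]\quad(1\le i\le s),\qquad F_{\le0}=0,\quad F_{\le s}=F,
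\end{equation}
with $F_i=G_i[n_i]$, $G_i$ semi-stable and $n_1\ge\dots\ge n_s$. We call $F_1,\dots,F_s$ the \emph{factors} of $F$. Conversely, any tower \eqref{eq:tower} of shifted semi-stable sheaves in this order gives the factors of $F$. For $i<j$ we have $\Ext^{k}(F_i,F_j)=0$ for $k\le0$, so Serre duality gives
\begin{equation}\label{eq:ext}
\Ext^k(F_j,F_{\le j-1})=0\qquad(k\ge2).
\end{equation}

The group $\Gamma:=\Xh\times\Pic^0(\Xh)$ acts on isomorphism classes by $(y,P)G:=t_y^*G\otimes P$. It preserves Mukai vectors and semi-stability. The next lemma says that it can move the factors independently.

\begin{lem}\label{lem:move}
There are an open neighborhood $T$ of $0\in\Gamma^s$ and an object $\mathcal F\in\D(T\times\Xh)$ such that $\mathcal F_0\cong F$ and the derived fiber $\mathcal F_{(g_1,\dots,g_s)}$ has the factors $g_1F_1,\dots,g_sF_s$.
\end{lem}

\begin{proof}
Let $\mathcal F_j$ be the family of the objects $g_jF_j$. Suppose that a family $\mathcal F_{\le j-1}$ extending $F_{\le j-1}$ has been constructed. By \eqref{eq:ext} and base change, after shrinking $T$ to an affine neighborhood of $0$, we can represent $\mathbf Rp_{T*}\mathbf R\mathcal Hom(\mathcal F_j,\mathcal F_{\le j-1})$ by a bounded complex of free modules in degrees $\le1$. Hence the restriction
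$$
\Ext^1(\mathcal F_j,\mathcal F_{\le j-1})\to\Ext^1(F_j,F_{\le j-1})
$$
is surjective. A lift of the class of \eqref{eq:tower} defines $\mathcal F_{\le j}$, and we take $\mathcal F:=\mathcal F_{\le s}$.
\end{proof}

\begin{lem}[{cf.~\cite[Lem.~4.3]{Y1}}]\label{lem:alpha}
Let $w$ be the Mukai vector of a nonzero sheaf on $\Xh$. There is a map $\alpha_w$ from the isomorphism classes of sheaves with Mukai vector $w$ to an abelian variety, with the following properties. It is a morphism on the base of any flat family over a smooth variety. For every $G$ we have $\dim\alpha_w(\Gamma G)\ge2$, and $\dim\alpha_w(\Gamma G)=4$ if $\langle w^2\rangle\ne0$.
\end{lem}

\begin{proof}
Let $p$ be the rank of $w$, and assume first that $p\ne0$. The class $\Delta(G):=2p\,c_2(G)-(p-1)c_1(G)^2$ in the Chow group of $0$-cycles has degree $\langle w^2\rangle$, and twisting $G$ by a line bundle does not change it. Put
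$$
\alpha_w(G):=(\det G,\ \Sigma\Delta(G)),
$$
where $\Sigma$ sums a $0$-cycle in the group $\Xh$. The values lie in one component of $\Pic(\Xh)\times\Xh$ and vary algebraically in families. A twist by $P$ multiplies the first coordinate by $P^{\otimes p}$ and fixes the second. Pull-back by $t_y$ adds $-\langle w^2\rangle y$ to the second. This gives both dimension statements, and the argument applies equally to complexes of nonzero rank.

If $p=0$, fix a line bundle $N$ with $\chi(G\otimes N)\ne0$ and apply the same construction on $X$ to $\Phi^{-1}(G\otimes N)$. This object has nonzero rank, and $G\mapsto\Phi^{-1}(G\otimes N)$ maps orbits onto orbits.
\end{proof}

\subsection{The transform of a general sheaf}

\begin{prop}\label{prop:two}
Suppose that $\ell>0$, $L$ is $v$-generic and $L'$ is $v'$-generic. Then one of the following holds for all $E$ in a dense open substack of $\M_L(v)$.
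\begin{enumerate}
\item[(a)] $\Psi(E)$ is a shift of an $L'$-stable sheaf.
\item[(b)] $\Psi(E)$ has exactly two factors $F_1,F_2$. Their Mukai vectors do not depend on $E$, and $v(F_i)=\ell_iu_i$ for Mukai vectors $u_i$ with
$$
\langle u_1^2\rangle=\langle u_2^2\rangle=0,\qquad\langle u_1,u_2\rangle=1,\qquad\{\ell_1,\ell_2\}=\{1,\ell\}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Over the geometric generic point of $M$, take the factors of the transform and a Jordan-H\"older filtration of each factor, and spread them out. By generic flatness and the openness of stability, we get an affine variety $S$, \'etale over $M$, and a universal family $\mathcal E$ on $S\times X$, such that the factors $G_i[n_i]$ $(1\le i\le s)$ of the fibers of $\Psi(\mathcal E)$ form flat families. These are filtered in turn by flat families of stable sheaves, which we list all together as $\mathcal Q_1,\dots,\mathcal Q_n$. Let $U\subset M$ be the image of $S$.

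\smallskip
\emph{Step 1. Either $s=1$, or $s=2$ and both $v(G_i)$ are isotropic.}
The map $\alpha:E\mapsto(\alpha_{v(G_i)}(G_i))_{i}$ is a morphism from $S$ to an abelian variety. It depends only on the isomorphism class of $E$, so it descends to $U$. Fix $E\in U$ and apply Lemma~\ref{lem:move} to $\Psi(E)$. Being a stable sheaf is an open condition, so near $0$ the family $\Psi^{-1}(\mathcal F)$ consists of sheaves in $U$. Thus $\alpha(U)$ contains a dense subset of $\prod_i\alpha_{v(G_i)}(\Gamma G_i)$, and Theorem~\ref{thm:moduli}\,(2) gives
$$
\sum_{i=1}^s\dim\alpha_{v(G_i)}(\Gamma G_i)\le4 .
$$
The assertion now follows from Lemma~\ref{lem:alpha}.

\smallskip
\emph{Step 2. The multiplicities.}
Put $w_j:=v(\mathcal Q_j)$, the Mukai vector of a fiber. By additivity, $\tau(\mathcal E)=\sum_j\pm\tau(\Psi^{-1}\mathcal Q_j)$. The left side has rank $2\ell+2$. \'Etale locally, $\mathcal Q_j$ is pulled back from a moduli space which is smooth of dimension $\langle w_j^2\rangle+2$, so this number bounds the rank of the $j$-th summand. Therefore
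\begin{equation}\label{eq:rank}
2\ell+2\le\sum_{j=1}^n\bigl(\langle w_j^2\rangle+2\bigr).
\end{equation}

Let $s=1$. As $L'$ is $v'$-generic, the $w_j$ are positive multiples of one primitive vector of square $\ge2$, and their sum is $v'$. So \eqref{eq:rank} gives $2n(n-1)\le\sum_{j\ne k}\langle w_j,w_k\rangle\le2(n-1)$. Hence $n=1$, which is (a).

Let $s=2$, and write $v(F_i)=\ell_iu_i$ with $u_i$ primitive and $\ell_i>0$. By Proposition~\ref{prop:sh}\,(1), all $w_j$ are isotropic and $n=\ell_1+\ell_2$. So \eqref{eq:rank} gives the first inequality in
$$
\ell\le\ell_1+\ell_2-1\le\ell_1\ell_2\le\ell_1\ell_2\langle u_1,u_2\rangle=\ell .
$$
Equality holds throughout, which is (b).
\end{proof}

\section{Preservation of stability.}\label{sect:proof}

\subsection{Extensions of two vector bundles.}

\begin{lem}\label{lem:bundles}
Suppose that Proposition~\ref{prop:two}\,{\rm(b)} holds for some $v'$-generic polarization, with $F_1$ and $F_2$ vector bundles. Then there is an ample divisor $L'$ such that $F=\Psi(E)$ is $L'$-stable for a general $E\in\M_L(v)$.
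\end{lem}

\begin{proof}
We have an exact sequence $0\to F_1\to F\to F_2\to0$. Put $\nu_i:=\nu(F_i)$. Since $v(F_i)=\rk F_i\cdot(1,\nu_i,(\nu_i^2)/2)$,
$$
0<2\ell=2\langle v(F_1),v(F_2)\rangle=-\rk F_1\,\rk F_2\,((\nu_2-\nu_1)^2).
$$
So there is an integral ample class $A$ orthogonal to $\nu_2-\nu_1$. Near $2A$ choose a $v'$-generic rational class $L'$ such that
$$
L'-A\text{ is ample},\qquad 0<((\nu_2-\nu_1)\cdot L')<1/a^2 .
$$

Suppose that the general $F$ is not $L'$-stable. Proposition~\ref{prop:two}, applied to a multiple of $L'$, gives an exact sequence $0\to F_1'\to F\to F_2'\to0$, where the $F_i'$ are semi-homogeneous bundles and
$$
\mu_{L'}(F_1')\ge\mu_{L'}(F)>\mu_{L'}(F_1).
$$
Thus $F_1'\not\subset F_1$, and the induced map $f:F_1'\to F_2$ is nonzero. By \eqref{eq:nef} the class $\theta:=\nu_2-\nu(F_1')$ is nef, so $0\le(\theta\cdot A)\le(\theta\cdot L')<1/a^2$. The denominator of $(\theta\cdot A)$ is at most $\rk F_1'\,\rk F_2\le a^2$. Hence $(\theta\cdot A)=0$, and so $\theta=0$.

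Now $f$ is a map between $\mu_{L'}$-semi-stable sheaves of the same slope. A nonzero kernel would be a subsheaf of $F_1$ of slope $\mu_{L'}(F_2)>\mu_{L'}(F_1)$, so $f$ is injective. Also $v(F_1')=c\,v(F_2)$ for some $c\in\mathbb Q$. The isotropic vector $v(F_2')=v(F_1)+(1-c)v(F_2)$ has square $2(1-c)\ell$, so $c=1$ and $f$ is an isomorphism. Then $F\cong F_1\oplus F_2$. This is impossible, because $E$ is stable and hence $F$ is simple.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Call an object of $\D(\Xh)$ \emph{short} if it is represented by a complex of vector bundles in degrees $-1$ and $0$. The sheaf $H^{-1}$ of a short object is locally free. A sheaf is short if and only if it has no nonzero $0$-dimensional subsheaf. By base change, for $G\in\D(X)$,
\begin{equation}\label{eq:short}
\Psi(G)\text{ is short}\iff H^k(X,G\otimes P)=0\ \text{ for all }k\ne0,1\text{ and }P\in\Pic^0(X).
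\end{equation}

Let $L$ be ample with $(\xi\cdot L)>0$, let $E\in\M_L(v)$, and put $F:=\Psi(E)$. Then $H^2(X,E\otimes P)=\Hom(E,P^{-1})^*=0$, so $F$ is short. As $\rk F\ge0$ and $F\ne0$, it follows that $H^0(F)\ne0$. In particular, if $F$ is a shift of a sheaf, it is a sheaf.

If $\ell=0$, take $L=H$. By Proposition~\ref{prop:sh}, $F$ is a semi-homogeneous sheaf, and it is stable if $v$ is primitive. This settles the case $\ell=0$.

\smallskip
\emph{The choice of $L$.}
Let $\ell>0$ and let $D$ be as in \eqref{eq:D}. Since $(\xi\cdot D)\ge0$, a small rational perturbation of $D$, suitably scaled, gives an ample divisor $L$ with the following properties: $(\xi\cdot L)>0$, $L$ is $v$-generic, $\widehat L$ is $v'$-generic, and $D$ lies in the closure of the chamber of $L$. Let $E\in\M_L(v)$ be general. It is both $\mu_L$- and $\mu_D$-semi-stable.

Apply Proposition~\ref{prop:two} with $L'=\widehat L$. In case (a) we are done. In case (b), $F_2$ is a sheaf, and $F_1$ is either a sheaf or $H^{-1}(F)[1]$, which has negative rank. If $\rk F_1>0$, then both factors are vector bundles, and Lemma~\ref{lem:bundles} finishes the proof. So we assume that
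$$
\rk F_1\le0\le\rk F_2,
$$
and we show that $v$ is one of the excluded vectors.

\smallskip
\emph{Transforming back.}
Neither factor has $0$-dimensional support. Indeed, if $F_1$ is a sheaf, then $F$ is a short sheaf, and otherwise $\rk F_2\ge-\rk F_1>0$. Hence both factors are short. Applying $\Psi^{-1}$, which reverses the order of the factors when $a>0$, we get an exact triangle
$$
E_1\to E\to E_2\to E_1[1]
$$
whose first arrow is nonzero. The $E_i$ are shifts of semi-homogeneous sheaves by Proposition~\ref{prop:sh}\,(2). Renumber the $\ell_i$ accordingly, and write $v(E_i)=\ell_iv_i$ with $v_i=(r_i,\xi_i,a_i)$. Our information on the factors becomes
\begin{equation}\label{eq:data}
\langle v_1,v_2\rangle=1,\qquad(\xi_i^2)=2r_ia_i,\qquad a_1\ge0\ge a_2,\qquad(\xi_i,a_i)\ne(0,0).
\end{equation}
In particular $\xi_i\ne0$ whenever $r_i\ne0$. We claim:
\begin{itemize}
\item[(i)] $E_1$ is a vector bundle, and $\xi_1$ is nef and nonzero;
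\item[(ii)] if $r_2\le0$, then $\xi_2$ is nef and nonzero.
\end{itemize}

Since $\Phi(E_i)\ne0$, there is $P_i\in\Pic^0(X)$ with $H^*(X,E_i\otimes P_i)\ne0$. By \eqref{eq:short} this cohomology lies in degrees $0$ and $1$, and its Euler characteristic is $\ell_ia_i$. So
$$
H^0(X,E_1\otimes P_1)\ne0,\qquad H^1(X,E_2\otimes P_2)\ne0 .
$$
Thus $E_1$ receives a nonzero map from the sheaf $P_1^{-1}$ and has a nonzero map to the torsion free sheaf $E$. It is therefore an unshifted sheaf of positive rank, and \eqref{eq:nef} gives (i).

Consequently $E_2$ is either a sheaf, or $K[1]$ for a semi-homogeneous bundle $K\subset E_1$. If $r_2<0$, we are in the second case. Then $\Hom(K,P_2^{-1})=H^1(X,E_2\otimes P_2)^*\ne0$, and $\ell_2\xi_2=-c_1(K)$ is nef by \eqref{eq:nef}. If $r_2=0$, then $E_2$ is a torsion sheaf with $\chi(E_2)\le0$, so $c_1(E_2)$ is effective and nonzero. This proves (ii).

Finally, $E_1$ is semi-stable for every polarization and $\Hom(E_1,E)\ne0$, so
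\begin{equation}\label{eq:ss}
\mu_L(E_1)\le\mu_L(E),\qquad\mu_D(E_1)\le\mu_D(E).
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $a_1=a_2=0$.}
Then $a=0$, and $F_1$ is a destabilizing subsheaf of the $1$-dimensional sheaf $F$. This means $-r_1/(\xi_1\cdot L)>-r/(\xi\cdot L)$, that is, $\mu_L(E_1)>\mu_L(E)$. This contradicts \eqref{eq:ss}.

\smallskip
\emph{Case 2: $(a_1,a_2)\ne(0,0)$ and $r_2>0$.}
If $(\xi^2)<0$, then $\mu_D(E_1)>0=\mu_D(E)$ by (i), against \eqref{eq:ss}. If $(\xi^2)=0$, then $\ell=-ra$ is a positive multiple of $r$, whereas $r=\ell_1r_1+\ell_2r_2>\ell$. So $(\xi^2)>0$ and $D=\xi$. From $\langle v,v_1\rangle=\ell_2$ and $\langle v,v_2\rangle=\ell_1$ we get
\begin{equation}\label{eq:slope}
r_2(\xi_1\cdot\xi)-r_1(\xi_2\cdot\xi)=r(r_2a_1-r_1a_2)+\ell_2r_2-\ell_1r_1 .
\end{equation}
The right side is positive, because $r_2a_1-r_1a_2\ge1$ by \eqref{eq:data} and $r>\ell_1r_1$. Hence $\mu_D(E_1)>\mu_D(E)$, again contradicting \eqref{eq:ss}.

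\smallskip
\emph{Case 3: $(a_1,a_2)\ne(0,0)$ and $r_2\le0$.}
By (i) and (ii), the three terms in
\begin{equation}\label{eq:three}
1=\langle v_1,v_2\rangle=(\xi_1\cdot\xi_2)+r_1|a_2|+|r_2|a_1
\end{equation}
are non-negative integers.

Suppose that $(\xi_1\cdot\xi_2)=0$. By the Hodge index theorem, $\xi_i=k_iC$ for an elliptic curve $C$ and integers $k_i>0$. Then $r_1a_1=r_2a_2=0$, and \eqref{eq:three} gives $v_1=(1,k_1C,0)$ and $v_2=(0,k_2C,-1)$. Thus
$$
v=(\ell_1,kC,-\ell_2),\qquad k=\ell_1k_1+\ell_2k_2\ge\ell+1 ,
$$
which is excluded in (2).

Suppose that $(\xi_1\cdot\xi_2)=1$. Then $a_2=0$, so $a=\ell_1a_1>0$. The classes $C_1:=\xi_1-r_1a_1\xi_2$ and $C_2:=\xi_2$ have square zero, $C_2$ is nef, and $(C_1\cdot C_2)=1$. They are therefore the classes of two elliptic curves meeting transversally in one point, and $X\cong C_1\times C_2$. Moreover
$$
\xi=\ell_1C_1+(\ell_1r_1a_1+\ell_2)C_2
$$
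is primitive, since $\gcd(\ell_1,\ell_2)=1$. This is excluded in (1), and the proof is complete. \qed

\begin{rem}
In both situations of Case 3, $F_1$ has rank zero and hence is a sheaf. So for our $L$ the general $\Psi(E)$ is a sheaf even when $v$ is excluded. Then $E\otimes P$ has at most one nonzero cohomology group for a general $P\in\Pic^0(X)$. This recovers the weak Brill-Noether statement \cite[Prop.~1.2]{Y5}.
\end{rem}

\begin{thebibliography}{MYY}

\bibitem[CNY]{CNY} I. Coskun, H. Nuer, K. Yoshioka, \emph{Weak Brill-Noether on abelian surfaces}, arXiv:2408.06095.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[MYY]{MYY} H. Minamide, S. Yanagida, K. Yoshioka, \emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. 735 (2018), 1--107.

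\bibitem[Mu1]{Mu1} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Mu2]{Mu2} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mu3]{Mu3} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[Mum]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.

\bibitem[PR]{PR} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023), 348--393.

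\bibitem[YY1]{YY1} S. Yanagida, K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier-Mukai transforms and moduli of stable sheaves on abelian surfaces}, J. Reine Angew. Math. 684 (2013), 31--86.

\bibitem[YY2]{YY2} S. Yanagida, K. Yoshioka, \emph{Bridgeland's stabilities on abelian surfaces}, Math. Z. 276 (2014), 571--610.

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Twisted stability and Fourier-Mukai transform I}, Compositio Math. 138 (2003), 261--288.

\bibitem[Y3]{Y3} K. Yoshioka, \emph{Stability and the Fourier-Mukai transform II}, Compositio Math. 145 (2009), 112--142.

\bibitem[Y4]{Y4} K. Yoshioka, \emph{Fourier-Mukai transform on abelian surfaces}, Math. Ann. 345 (2009), 493--524.

\bibitem[Y5]{Y5} K. Yoshioka, \emph{Preservation of stability under the Fourier-Mukai transform whose kernel is the Poincar\'e line bundle}, arXiv:2506.17567.

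\bibitem[Y6]{Y6} K. Yoshioka, \emph{Fourier-Mukai transforms by a family of stable sheaves and preservation of stability}, arXiv:2610.19449.

\end{thebibliography}

\end{document}
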